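\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\two}{\mathbf{2}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary classification of nil-Hecke algebras]
{An elementary classification of the finite-dimensional nil-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya and Khare classified the finite-dimensional algebras obtained from an Artin monoid by killing a power of each generator and all braid words of length at least $k$. We give a direct proof, for all $k$ and including all the ranks. It needs no auxiliary modules, no computer, and none of the earlier classifications of Hart, Stembridge and Khare. The main new step is a vanishing criterion for words in a normal form. It shows that types $F_5,H_5$ have infinite rank for $k\geqslant4$, and it gives the ranks in types $B_n,F_4,H_3,H_4$. One rank formula is corrected along the way.
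\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent\textit{All algebras are over a nonzero commutative ring $\bk$ with identity, and $\dim$ denotes the rank of a free $\bk$-module.}\medskip

Let $W$ be a Coxeter group with matrix $(m_{st})$ and connected Coxeter graph $\Gamma$ on $n\geqslant1$ vertices. We identify the vertices with the generators. For $s\neq t$ with $m_{st}<\infty$, the two alternating words $sts\cdots$ and $tst\cdots$ of length $m_{st}$ are the \textit{braid words} on $s,t$.

\begin{definition}[\cite{BK}]
Let $\bd=(d_s)$ be a tuple of integers $d_s\geqslant2$, and let $1\leqslant k\leqslant\infty$. The \textit{nil-Hecke algebra} $\cH_k=n\cH(W,\bd,J_{<k})$ is generated by the vertices of $\Gamma$, with the following relations: $s^{d_s}=0$ for all $s$; and the two braid words on $s,t$ are equal if $m_{st}<k$, and are both zero if $k\leqslant m_{st}<\infty$.
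\end{definition}

Write $\two=(2,\dots,2)$. A vertex $s$ is \textit{heavy} if $d_s\geqslant3$. An edge $st$ is \textit{simple} if $m_{st}=3$, and \textit{multiple} if $m_{st}\geqslant4$. An \textit{arm} at a vertex $z$ is a component of $\Gamma\setminus\{z\}$ which is a path $s_1,\dots,s_p$ of simple edges, with only $s_1$ joined to $z$. Let $T(p,q,r)$ be the simply laced tree with three arms of $p,q,r$ vertices at one center. Let $P_m(p,q)$ be the path formed by two arms $s_1,\dots,s_p$ and $t_1,\dots,t_q$ and an edge $s_1t_1$ with label $m\geqslant4$. Thus
\begin{gather*}
D_n=T(1,1,n-3),\qquad E_n=T(1,2,n-4),\qquad I_2(m)=P_m(1,1),\\
B_n=P_4(1,n-1),\qquad F_n=P_4(2,n-2),\qquad H_n=P_5(1,n-1).
\end{gather*}

\subsection{The finite-dimensional cases}

Our aim is a simpler proof of the classification of Bhattacharya and Khare \cite[Theorems A--D and their corollaries]{BK}. We state it in four parts.

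\begin{utheorem}[$k=1,2$]\label{TA}
The algebra $\cH_1=\cH_2$ has finite rank if and only if $\Gamma$ is a tree and one of the following holds.
\begin{enumerate}
\item We have $\bd=\two$, and there is exactly one multiple edge, with label $m<\infty$. If its removal leaves components with $a$ and $b$ vertices, the rank is
\[
1+\lfloor m/2\rfloor(a^2+b^2)+2ab\lfloor(m-1)/2\rfloor.
\]
\item All edges are simple and at most one vertex is heavy. The rank is $1+n^2(d-1)$, where $d=\max_s d_s$.
\end{enumerate}
\end{utheorem}

Let $W_{\rm fc}$ be the set of fully commutative elements of $W$, those whose reduced words are all related by commutations. Let $C_n$ be the $n$th Catalan number.

\begin{utheorem}[$k=3$]\label{TB}
The algebra $\cH_3$ has finite rank if and only if one of the following holds.
\begin{enumerate}
\item We have $\bd=\two$, and $W$ is finite or of type $E_n$ $(n\geqslant9)$, $F_n$ $(n\geqslant5)$ or $H_n$ $(n\geqslant5)$. The rank is $|W_{\rm fc}|$.
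\item $W$ has type $A_n$ and, up to reversal, $\bd=(d,2,\dots,2)$ with $d>2$. The rank is $1+(d-1)(C_{n+1}-1)$.
\end{enumerate}
\end{utheorem}

\begin{utheorem}[$4\leqslant k\leqslant\infty$]\label{TC}
The algebra $\cH_k$ has finite rank if and only if one of the following holds.
\begin{enumerate}
\item We have $\bd=\two$ and $W$ is finite. The rank is $|W|$ if all $m_{st}<k$, and otherwise is as follows:
\[
\begin{array}{c|ccccc}
W&B_n&F_4&H_3&H_4&I_2(m)\\ \hline
k&4&4&4,5&4,5&k\leqslant m\\
\dim\cH_k&\sum_{j=0}^n\binom nj^2j!&304&76&1460&2m-1
\end{array}
\]
\item $(W,\bd)$ is as in Theorem~\ref{TB}(2). The rank is $n!\,(1+n(d-1))$.
\end{enumerate}
\end{utheorem}

\begin{utheorem}\label{TD}
The $\bk$-module $\cH_k$ is free. It is finitely generated if and only if the ideal $\mathfrak m$ generated by the vertices is nilpotent. If this holds and $\bk$ is a field, then $\cH_k$ is local with maximal ideal $\mathfrak m$.
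\end{utheorem}

\begin{remark}
The rank in Theorem~\ref{TB}(2) corrects the formula in \cite[Theorem B]{BK}, with which it agrees for $n\leqslant3$. For $n=4$ and $d=3$ the rank is $83$ rather than $82$. In the notation of that paper, its count omits the word $x_3x_2x_1^2x_2x_4x_3$.
\end{remark}

\subsection{Complex reflection groups}

The algebras are also defined in \cite{BK} from presentations of discrete complex reflection groups. By \cite{Po}, the infinite irreducible noncrystallographic ones are complexified affine Coxeter groups. For these and $k\geqslant3$, Theorems~\ref{TB} and~\ref{TC} give finite rank exactly when $k=3$, $\bd=\two$, and the type is $E_9=\widetilde E_8$ or $F_5=\widetilde F_4$. This recovers \cite[Theorem E(2)]{BK}.

We do not reprove \cite[Theorem E(1)]{BK}, which asserts infinite rank for the presentations tabulated in \cite{BMR,Mal}. As printed it needs a qualification: $G_4=\langle s,t\mid s^3=t^3=1,\ sts=tst\rangle$ with $\bd=\two$ gives the algebra of type $A_2$. We also leave aside the separate theorem of \cite{BK} on Frobenius algebras.

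\subsection*{Organization}
Section~\ref{S2} discusses earlier work, proves Theorem~\ref{TD}, and restricts the shape of $\Gamma$. Section~\ref{S3} proves Theorem~\ref{TA}. Sections~\ref{S4} and~\ref{S5} prove Theorems~\ref{TB} and~\ref{TC} for $\bd=\two$, and Section~\ref{S6} treats $\bd\neq\two$.

\section{Earlier work, a word basis, and a first reduction}\label{S2}

The proof in \cite{BK} builds on three classifications: that of Hart \cite{Ha} for $k=2$ and $\bd=\two$, that of Stembridge \cite{St} (also Fan \cite{Fan} and Graham \cite{Gr}) for $k=3$ and $\bd=\two$, and that of Khare \cite{Kh} for $k=\infty$. Further cases are excluded by constructing modules from diagrams. The remaining ranks come from \cite{GK}, from a count of signed permutations \cite{Si}, and from a computer calculation.

We assume none of these results, but several ideas come from them. The walks in Section~\ref{S3} follow Hart. The words in Proposition~\ref{Pshape} are those read around the module diagrams of \cite{Kh,BK}. Studying the letters between consecutive occurrences of a generator is the standard method for fully commutative elements, and Section~\ref{S4} is a compact proof of Stembridge's theorem by that method. The spanning set in Section~\ref{S6} is Khare's. The principal new ingredient is Proposition~\ref{Pzero}.

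Besides elementary Coxeter theory and the list of finite Coxeter groups, we use three standard facts.
\begin{itemize}
\item Tits' word theorem \cite[Theorem 3.3.1]{BB}: a word is reduced if and only if braid moves cannot produce a factor $ss$, and all reduced words of an element are related by braid moves.
\item The normal form in an amalgam $G_1*_UG_2$ \cite[\S I.1.2]{Se}: given transversals for $G_1/U$ and $G_2/U$ containing $1$, each element is uniquely a product of nonidentity elements taken alternately from the two transversals, followed by an element of $U$.
\item In type $A_n$ one has $|W_{\rm fc}|=C_{n+1}$ \cite{BJS}.
\end{itemize}

Call two words \textit{equivalent} if they are related by braid moves of length less than $k$. Call the powers $s^{d_s}$ and the braid words of length at least $k$ \textit{forbidden}.

\begin{proof}[Proof of Theorem~\ref{TD}]
The equivalence classes form a monoid $M$. Those containing a word with a forbidden factor form an ideal $Z$, and $\cH_k=\bk M/\bk Z$. So $M\setminus Z$ is a basis, and a word vanishes exactly when some equivalent word has a forbidden factor. Equivalence preserves length. Hence the basis is finite if and only if nonzero words have bounded length, that is, if and only if $\mathfrak m$ is nilpotent. The last assertion follows because $\cH_k/\mathfrak m=\bk$.
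\end{proof}

A nonzero word stays nonzero when $k$ is increased, since $\cH_k$ is a quotient of $\cH_l$ for $k\leqslant l$. By the description of the basis, it also stays nonzero when vertices are added to $\Gamma$.

If $\bd=\two$, Tits' theorem identifies the basis with the elements of $W$ none of whose reduced words has a forbidden factor. So $\dim\cH_k\leqslant|W|$, with equality if no braid word is forbidden, and $\dim\cH_3=|W_{\rm fc}|$. In type $I_2(m)$ with $k\leqslant m$, only the longest element is lost.

\begin{definition}
An \textit{$s$-gap} of a word is the factor strictly between two consecutive occurrences of $s$. It is \textit{wide} if at least two of its letters, counted with multiplicity, are neighbors of $s$.
\end{definition}

Commutations do not change which neighbors of $s$ lie in each $s$-gap. So they can produce a factor $ss$ or $sts$ (with $t$ adjacent to $s$) only from a gap that is not wide. In particular, a word whose gaps are all wide is nonzero in $\cH_3$.

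\begin{prop}\label{Pshape}
Suppose $\cH_k$ has finite rank. Then $\Gamma$ is a tree with finite labels, and the total number of heavy vertices and multiple edges is at most one. If $k\geqslant3$, then either $\bd=\two$ and $\Gamma$ is $A_n$, $T(p,q,r)$ or $P_m(p,q)$, or else $(W,\bd)$ is as in Theorem~\ref{TB}(2).
\end{prop}

\begin{proof}
If $v_1,\dots,v_r$ is a cycle, or an edge labeled $\infty$, then all powers of $v_1\cdots v_r$ are nonzero already in $\cH_2$. So $\Gamma$ is a tree with finite labels.

A \textit{cap} at a vertex $v$ is one of the following words:
\begin{itemize}
\item the empty word, if $v$ is heavy;
\item a letter $u$, if $uv$ is a multiple edge;
\item a product $uu'$ of two distinct neighbors of $v$, if $k\geqslant3$.
\end{itemize}
Suppose $v_1,\dots,v_r$ is a path with caps $X$ at $v_1$ and $Y$ at $v_r$. Assume that $X$, $Y$ and the path use disjoint sets of letters, and that $XY$ is nonempty if $r=1$. We claim that all powers of
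\[
X\,v_1\cdots v_r\,Y\,v_r\cdots v_1
\]
are nonzero. The only gaps that can fail to be wide are $X$ and $Y$ themselves. An empty cap allows a square at a heavy vertex, but not a cube. A cap $u$ at $v$ allows $vuv$ but not $uvu$, hence no braid word on $u,v$. This proves the claim for $k\geqslant3$. For $k\leqslant2$, note also that consecutive letters are equal or adjacent.

So there is no such path. Now list the heavy vertices, the multiple edges and, if $k\geqslant3$, the vertices of degree at least $3$. A shortest path between two items of this list would carry two caps as above, so there is at most one item. For $k\geqslant3$, the case $r=1$ also excludes a vertex of degree at least $4$ and a heavy vertex of degree at least $2$.
\end{proof}

\section{Proof of Theorem~\ref{TA}: the case $k=1,2$}\label{S3}

Necessity is Proposition~\ref{Pshape}. For the converse we count the nonzero nonempty words. No two are equivalent. They are walks in the tree $\Gamma$ in which $ss$ occurs only at a heavy vertex, and $sts$ only along a multiple edge.

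In case (1), such a walk crosses the multiple edge $j$ times, necessarily in succession, where $0\leqslant j\leqslant m-2$. It is determined by $j$ and its two endpoints. These are arbitrary, subject to lying on the same side of the edge for even $j$ and on opposite sides for odd $j$. So each even $j$ contributes $a^2+b^2$ words, and each odd $j$ contributes $2ab$.

In case (2), there are $n^2$ walks without repeated letters. Every other walk goes straight to the heavy vertex $v$, reads $v^j$ with $2\leqslant j\leqslant d-1$, and goes straight to its endpoint. Each $j$ contributes $n^2$ words.\qed

\section{Proof of Theorem~\ref{TB} for $\bd=\two$: the case $k=3$}\label{S4}

For an arm $s_1,\dots,s_p$, put $c_a=s_as_{a-1}\cdots s_1$ for $0\leqslant a\leqslant p$. We call this the \textit{block} of length $a$. In $P_m(p,q)$, put also $c'_a=t_a\cdots t_1$ and
\[
[a_1,a_2,a_3,a_4,\dots]=c_{a_1}c'_{a_2}c_{a_3}c'_{a_4}\cdots.
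\]

\noindent\textbf{Step 1: Infinite rank.}
Suppose the letters of an arm occur in a word in the periodic order $\cdots c_1c_2\cdots c_p\,c_1c_2\cdots$. For $i\geqslant2$, each $s_i$-gap contains $s_{i-1}$ and either $s_{i+1}$ or a second $s_{i-1}$, so it is wide. Each $s_1$-gap contains $s_2$, unless it ends at a block $c_1$.

For a tree $T(p,q,r)$ with center $z$, consider $zX_1zX_2z\cdots$, where $X_j$ is a product of one block from each arm. Take the three lengths to be
\begin{align*}
(j,\ j+1,\ j+2)\bmod3&\qquad\text{for }T(2,2,2),\\
(j\bmod2,\ (j+1)\bmod4,\ (j+3)\bmod4)&\qquad\text{for }T(1,3,3).
\end{align*}
No two lengths vanish together, so the $z$-gaps are wide. In each arm, an $s_1$-gap contains $z$ and either $s_2$ or a second $z$. So all gaps are wide, and the rank is infinite.

For paths, take the powers of the following words:
\[
\begin{array}{c|c|c}
P_m(3,3),\ m\geqslant4&P_m(2,2),\ m\geqslant5&P_m(1,2),\ m\geqslant6\\ \hline
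{[1,3,2,1,3,2]}&[1,1,2,2]&[1,1,1,2]
\end{array}
\]
Here $s_1$ and $t_1$ alternate, and a gap that is not wide ends at a block of length one. So the only possible forbidden factor is a braid word on $s_1,t_1$, and it would require $m-2$ consecutive blocks of length one. These do not occur.

By Proposition~\ref{Pshape}, only types $A,B,D,E,F,H$ and $I_2(m)$ remain.\medskip

\noindent\textbf{Step 2: Finite rank.}

\begin{lemma}\label{Larm}
Let $\bd=\two$, and consider a word that is nonzero in $\cH_3$.
\begin{enumerate}
\item A $v$-gap is wide unless it contains a letter joined to $v$ by a multiple edge.
\item If $s_1,\dots,s_p$ is an arm at $z$, then every $s_1$-gap contains $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, commutations produce $vv$, or $vuv$ with $m_{uv}=3$. By (1), an $s_1$-gap without $z$ contains $s_2$ twice. So $p\geqslant2$ and there is an $s_2$-gap without $s_1$. Thus (2) follows by induction on $p$.
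\end{proof}

Label $F_n=P_4(2,q)$ and $H_n=P_5(1,q)$ as in the introduction. In $E_n$, call the center $t_1$ and the three arms $v$; $s_1,s_2$; and $t_2,\dots,t_q$. We show that \textit{the end vertex $t_q$ occurs at most three times in a nonzero word $w$}. Induction on $n$, starting from the finite groups $E_8,F_4,H_4$, then bounds the length of $w$.

For $i\geqslant2$, a $t_i$-gap without $t_{i+1}$ contains $t_{i-1}$ twice, and so contains a $t_{i-1}$-gap without $t_i$. Hence each $t_q$-gap contains a $t_1$-gap $G$ without $t_2$. It suffices to show that any such $G$ is the first or the last $t_1$-gap. Suppose instead that $G^-,G,G^+$ are consecutive $t_1$-gaps.

In types $E$ and $F$, two consecutive $s_1$-gaps cannot both contain $s_2$, since this would give an $s_2$-gap that is not wide.

\textit{Type $E$.} By Lemma~\ref{Larm}, each $t_1$-gap contains at least two of $v,s_1,t_2$, and none of them twice. So $G$ contains $v$ and $s_1$. Since $v$-gaps are wide, $G^\pm$ omit $v$, and hence contain $s_1$. The two resulting $s_1$-gaps contain only one $t_1$ each. So both contain $s_2$, a contradiction.

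\textit{Types $F$ and $H$.} By Lemma~\ref{Larm}, $s_1$ and $t_1$ alternate. So $w$ has a factor
\[
s_1\,\alpha\,t_1\,\beta\,s_1\,\gamma\,t_1\,\delta\,s_1,
\]
where $\alpha,\beta,\gamma,\delta$ omit $s_1,t_1$, and $\beta,\gamma$ omit $t_2$. In type $H$ this equals $\alpha\beta\gamma\,s_1t_1s_1t_1s_1\,\delta=0$. In type $F$, if $\alpha\beta$ omits $s_2$, it equals $\alpha\beta\,s_1t_1s_1t_1\,\gamma\delta s_1=0$. So $\alpha\beta$ contains $s_2$, and by symmetry so does $\gamma\delta$. This is again a contradiction.\qed

\section{Proof of Theorem~\ref{TC} for $\bd=\two$: the case $k\geqslant4$}\label{S5}

Finite groups give finite rank, and $E_n$ with $n\geqslant9$ gives rank $|W|=\infty$. By Sections~\ref{S2} and~\ref{S4}, it remains to show that $\cH_4$ has infinite rank in types $F_5,H_5$, and to compute the ranks in types $B_n,F_4,H_3,H_4$. All these graphs have the form $P_m(p,q)$, and we may assume $4\leqslant k\leqslant m$.\medskip

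\noindent\textbf{Step 1: A normal form.}
Let $\cN$ be the algebra $\cH_\infty$ of $P_\infty(p,q)$. Then $\cH_k$ is the quotient of $\cN$ by the two alternating words of length $m$ in $s_1,t_1$. In $\cN$ we have
\begin{equation}\label{Epush}
s_ic_a=\begin{cases}
c_as_{i+1},&i<a,\\
0,&i=a,\\
c_{a+1},&i=a+1,\\
c_as_i,&i>a+1,
\end{cases}
\qquad\qquad s_ic'_a=c'_as_i\quad(i\geqslant2),
\end{equation}
and likewise with the arms exchanged.

Let $U=\langle s_i,t_j:i,j\geqslant2\rangle\cong S_p\times S_q$. A \textit{normal word} is a product $X_1\cdots X_L\,u$, where $L\geqslant0$, the $X_i$ are nonempty blocks taken alternately from the two arms, and $u\in U$ is written in reduced form. By \eqref{Epush}, left multiplication by a generator of $U$ either kills a normal word, or lengthens one block, or lengthens $u$. Left multiplication by $s_1$ or $t_1$ does the same or adds a first block. So every nonzero word in $\cN$ equals a normal word.

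The Coxeter group of $P_\infty(p,q)$ is the amalgam $(S_{p+1}\times S_q)*_U(S_p\times S_{q+1})$, and the blocks form transversals. So each of its elements is represented by exactly one normal word. Applying the previous paragraph to a reduced word of the element shows that this normal word is reduced. Thus the normal words form a basis of $\cN$.

For a normal word, let $a_j$ be the length of $X_j$, and let $g_j\in\{s_1,t_1\}$ be its last letter. Call $j$ \textit{open} if $X_j\cdots X_Lu$ can be rewritten in $\cN$ to begin with $g_j$. Equivalently,
\[
g_j\,X_j\cdots X_Lu=0\quad\text{in }\cN.
\]
This is decided by pushing $g_j$ to the right with \eqref{Epush}.

\begin{prop}\label{Pzero}
A normal word $w$ vanishes in $\cH_k$ if and only if, for some $i$ with $1\leqslant i\leqslant L-m+1$,
\[
a_i\geqslant a_{i+2},\qquad a_{i+3}=\dots=a_{i+m-2}=1,\qquad i+m-1\text{ is open}.
\]
The middle condition is empty when $m=4$.
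\end{prop}

\begin{proof}
We compute in $\cN$, and use the symmetry between the arms. If $a\geqslant b$, then \eqref{Epush} gives
\[
c_ac'_ec_b=(t_e\cdots t_2)(s_{b-1}\cdots s_1)(s_a\cdots s_2)\,s_1t_1s_1.
\]
The other two conditions extend the final $s_1t_1s_1$ to an alternating word of length $m$. So the conditions are sufficient.

Conversely, let $w=x\,(s_1t_1s_1\beta g)\,y$, where the word in parentheses is alternating of length $m$ with last letter $g$. The relations of $\cN$ do not change which of $s_1,t_1$ occurs first in a word, or which occurs last. So the normal form of $xs_1$ is $Xc_au'$, where $X$ is a product of blocks and $u'\in U$. Taking minimal coset representatives in $U$, write
\[
u'=(t_e\cdots t_2)(s_b\cdots s_2)\,v,
\]
where $b,e\geqslant1$ and all letters of $v$ have index at least $3$. As $v$ commutes with $s_1$ and $t_1$,
\[
w=X\,c_ac'_ec_b\,\beta\,(gvy).
\]
The normal form of $gvy$ starts with a block ending in $g$. Substituting it therefore gives the normal form of $w$, in which the letters of $\beta$ are blocks of length one and the next index is open.

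It remains to check that $a\geqslant b$. If $a<b$, then $c_ac_b=c_b\,s_{a+1}\cdots s_2$ by \eqref{Epush}. Hence
\[
0=xs_1s_1=Xc_b\,(s_{a+1}\cdots s_2)(t_e\cdots t_2)\,v.
\]
But the right side is a normal word, which is nonzero.
\end{proof}

\noindent\textbf{Step 2: Types $F_5$ and $H_5$.}
We claim that all powers of
\[
[1,2,2,3]\ \text{ in }F_5=P_4(2,3),\qquad\qquad[1,4,1,3]\ \text{ in }H_5=P_5(1,4)
\]
are nonzero. The first two conditions of Proposition~\ref{Pzero} hold only for $i\equiv0,3\pmod4$ in $F_5$, and for $i\equiv2\pmod4$ in $H_5$. With $j=i+m-1$, the sequence $a_j,a_{j+2},\dots$ then begins, respectively,
\[
(2,1),\qquad(2,3,2),\qquad(4,3,4,3),
\]
unless the word ends sooner. Push $g_j$ to the right. Its index rises by one at each listed block except the last, which it lengthens. If the word ends sooner, it becomes the factor $u$. Either way the result is a normal word, so $j$ is not open. This proves the claim.

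\begin{remark}
These two words replace the module diagrams with $21$ and $16$ nodes in \cite{BK}. The second of those diagrams, as drawn, does not define a module. Indeed, $\beta_4$ followed by $\beta_2$ takes $A_9$ to $A_1$, whereas $\beta_2$ kills $A_9$, and these generators commute.
\end{remark}

\noindent\textbf{Step 3: Types $B_n$, $H_3$ and $H_4$.}
Take $p=n-1$ and $q=1$, and write $t=t_1$. The normal words are
\[
c_{b_1}t\,c_{b_2}t\cdots c_{b_r}t\,\sigma,\qquad r\geqslant0,\quad b_1\geqslant0,\quad b_2,\dots,b_r\geqslant1,\quad\sigma\in S_n=\langle s_1,\dots,s_{n-1}\rangle.
\]
Let $y_j\in\cN$ be the part after the $j$th letter $t$. By Proposition~\ref{Pzero}, the word is nonzero in $\cH_k$ exactly when:
\begin{itemize}
\item for $m=4$: $b_1<\dots<b_r$, and $s_1y_j\neq0$ for all $j\geqslant2$;
\item for $m=5$: $b_3,\dots,b_r\geqslant2$, and $s_1y_j\neq0$ for all $j\geqslant2$ with $b_{j-1}\geqslant b_j$.
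\end{itemize}

Let $m=4$. There are $\binom nr$ increasing sequences $(b_j)$. For each of them, $s_1$ pushed through $y_j$ reaches $\sigma$ as $s_{r-j+1}$. So the remaining condition is that none of $s_1,\dots,s_{r-1}$ is a left descent of $\sigma$, which leaves $n!/r!$ choices. The rank is $\sum_r\binom nr n!/r!=\sum_j\binom nj^2j!$.

Let $m=5$ and $n\in\{3,4\}$. Fix the word up to its $j$th letter $t$, where $j\geqslant2$ and $b_j=b$. The conditions imposed so far on the remainder have the form $s_iy_j\neq0$ for all $i$ in some set $D$. Let $f_b(D)$ be the number of completions. Either $y_j\in S_n$, or $y_j=c_at\,y_{j+1}$ with $a\geqslant2$. The case $i>a+1$ of \eqref{Epush} cannot occur, so
\[
f_b(D)=\frac{n!}{|\langle s_i:i\in D\rangle|}+\sum_{2\leqslant a<n,\ a\notin D}f_a(D_a),
\]
where $D_a$ consists of the $i+1$ with $i\in D$ and $i<a$, together with $1$ if $a\leqslant b$. There are $(n+1)!$ words with $r\leqslant1$. Sorting the others by $b=b_2$ and by whether $b_1<b$, we get
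\[
\dim\cH_k=(n+1)!+\sum_{b=1}^{n-1}\bigl(b\,f_b(\emptyset)+(n-b)f_b(1)\bigr),
\]
where sets are written as strings of digits.

For $n=3$ the recursion gives in turn $f_2(12)=1$, $f_2(2)=3$, $f_2(1)=4$, $f_1(1)=6$, $f_2(\emptyset)=10$ and $f_1(\emptyset)=16$. The rank is $24+(16+12)+(20+4)=76$. For $n=4$ the whole recursion is in Table~\ref{Trec}. The rank is $120+(284+324)+(330+92)+(285+25)=1460$.

\begin{table}[ht]
\[
\begin{array}{lr|lr}
\multicolumn{2}{c|}{H_4}&\multicolumn{2}{c}{F_4}\\ \hline
f_3(123)&1&g(\bar2\bar2)=1+h(\bar21)&3\\
f_3(23)&4&h(1\bar2)=2+g(\bar2\bar2)&5\\
f_3(12)=4+f_3(123)&5&h(21)=4+h(1\bar2)&9\\
f_2(12)=4+f_3(23)&8&g(\bar22)=2+h(21)&11\\
f_3(13)=6+f_2(12)&14&g(1\bar2)=2+h(\bar21)+g(\bar22)&15\\
f_3(2)=12+f_3(13)&26&h(11)=4+g(1\bar2)&19\\
f_3(1)=12+f_2(12)+f_3(12)&25&g(2\bar2)=2+h(\bar21)+h(\bar22)&6\\
f_2(1)=12+f_2(12)+f_3(2)&46&h(12)=4+g(2\bar2)&10\\
f_3(3)=12+f_2(1)&58&h(2\bar2)=2+h(\bar2\bar2)&3\\
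f_2(2)=12+f_3(3)&70&h(22)=4+h(2\bar2)&7\\
f_1(1)=12+f_2(2)+f_3(2)&108&g(22)=4+h(21)+h(22)&20\\
f_3(\emptyset)=24+f_2(1)+f_3(1)&95&g(12)=4+h(21)+g(22)&33\\
f_2(\emptyset)=24+f_2(1)+f_3(\emptyset)&165&g(21)=4+h(11)+h(12)&33\\
f_1(\emptyset)=24+f_2(\emptyset)+f_3(\emptyset)&284&g(11)=4+h(11)+g(12)&56
\end{array}
\]
\caption{The recursions of Steps 3 and 4, with their values.}\label{Trec}
\end{table}

\noindent\textbf{Step 4: Type $F_4$.}
Here $p=q=2$, so $a_j\in\{1,2\}$ and $U=\{1,s_2,t_2,s_2t_2\}$. Call a block $X_j$ \textit{forced} if $j\geqslant4$ and $(a_{j-3},a_{j-1})\neq(1,2)$. By Proposition~\ref{Pzero}, a word is nonzero exactly when no forced block has an open index. By \eqref{Epush}, this means that each forced block has length $2$ and the next block on its arm has length $1$. If there is no next block on that arm, then $u$ must instead omit that arm's letter.

Write $\bar2$ for the length of a forced block. Fix an admissible initial sequence of at least two blocks, ending with lengths $y,z$. Let $h(yz)$ be the number of completions if the next block would be forced, and $g(yz)$ otherwise. Stopping at once contributes $4$, $2$ or $1$ choices of $u$, according as $yz$ has $0$, $1$ or $2$ bars. The possible next lengths are $a\in\{1,2\}$ for $g$ and $a=\bar2$ for $h$, subject to $a=1$ if $y=\bar2$. Such a length contributes $g(za)$ if $y=1\neq a$, and $h(za)$ otherwise.

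Thus $h(\bar21)=h(\bar22)=2$ and $h(\bar2\bar2)=1$, and the other values are in Table~\ref{Trec}. There are $4+16$ words with $L\leqslant1$, and the first block may lie on either arm. So the rank is $20+2(56+33+33+20)=304$.\qed

\section{Proof of Theorems~\ref{TB} and~\ref{TC} for $\bd\neq\two$: a heavy end vertex}\label{S6}

Let $k\geqslant3$. By Proposition~\ref{Pshape}, we need only consider a simply laced path $t,s_1,\dots,s_{n-1}$ whose one heavy vertex is $t$, with $d_t=d$.\medskip

\noindent\textbf{Step 1: Spanning words.}
Every nonzero word in $\cH_\infty$, and hence in $\cH_k$, equals one of
\[
\sigma,\qquad c_b\,t^j\sigma\qquad(\sigma\in S_n,\ \ 0\leqslant b<n,\ \ 1\leqslant j<d).
\]
Indeed, these words together with $0$ are closed under left multiplication. For $s_i$ this follows from \eqref{Epush}. For $t$ the only case to check is $b\geqslant1$. There $ts_1t^j=s_1^jts_1$ shows that $tc_bt^j$ equals $c_bts_1$ if $j=1$, and $0$ otherwise.

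The words $\sigma$ and $c_bt\sigma$ are reduced words for the $(n+1)!$ elements of $W$. No equivalent word contains $t^2$, so they behave as for $d=2$. They contribute $C_{n+1}$ to the rank if $k=3$, and $(n+1)!$ if $k\geqslant4$.\medskip

\noindent\textbf{Step 2: The other words.}
For $2\leqslant j<d$, say that a word has \textit{type $j$} if it contains exactly $j$ letters $t$, with no $s_1$ between any two of them. Such a word has no factor $ts_1t$ or $s_1ts_1$, and all other braid moves preserve its type. So the relations on the edge $ts_1$ never apply to it.

Let $\nu_n$ be the number of nonzero classes containing exactly one $t$ in the algebra $\cH_k$ of $P_\infty(n-1,1)$ with $\bd=\two$; thus $\nu_1=1$. Replacing $t$ by $t^j$, and deleting all letters $t$ but the first, both respect equivalence and preserve forbidden factors. They are mutually inverse on classes. So there are $\nu_n$ nonzero classes of each type $j$, and together they contribute $(d-2)\nu_n$ to the rank.\medskip

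\noindent\textbf{Step 3: The value of $\nu_n$.}
For $k\geqslant4$, the classes counted by $\nu_n$ are the normal words $c_bt\sigma$ of Section~\ref{S5}. So $\nu_n=n\cdot n!$, and the rank is
\[
(n+1)!+(d-2)\,n\cdot n!=n!\,(1+n(d-1)).
\]

For $k=3$ and $n\geqslant2$, Lemma~\ref{Larm} shows that a word counted by $\nu_n$ has at most one $s_1$-gap, and that this gap contains $t$. There are two cases.

If there is no such gap, or if it contains $s_2$, then commutations cannot produce $s_1ts_1$. The word is then fully commutative in type $A_n$. We obtain in this way all fully commutative elements that involve $t$, since by Lemma~\ref{Larm} a $t$-gap in one of them would contain an $s_1$-gap without $t$, which is impossible. There are $C_{n+1}-C_n$ such elements.

Otherwise the word has two letters $s_1$ with no $s_2$ between them. Deleting $t$ gives a word of type $2$ for the shorter path $s_1,\dots,s_{n-1}$, with $s_1$ regarded as heavy. This is a bijection on nonzero classes, with inverse $s_1^2\mapsto s_1ts_1$. So there are $\nu_{n-1}$ of these classes.

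Hence $\nu_n=C_{n+1}-C_n+\nu_{n-1}$, which gives $\nu_n=C_{n+1}-1$. The rank is $C_{n+1}+(d-2)(C_{n+1}-1)=1+(d-1)(C_{n+1}-1)$.\qed

\end{document}
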